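\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[teo]{Definition}
\newtheorem{nota}[teo]{Remark}
\newtheorem{ej}[teo]{Example}

\DeclareMathOperator{\IDer}{IDer}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\HS}{HS}
\DeclareMathOperator{\Id}{Id}
\newcommand{\F}{\mathbb F}

\title{Leaps of modules of integrable derivations:\\
a short proof through finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof that, for any algebra over a
commutative ring of prime characteristic $p$, the chain of modules of
integrable derivations in the sense of Hasse-Schmidt can leap only at
powers of $p$. We extend scalars to a finite field, compose rescaled
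copies of one integral, and descend by averaging.
\end{abstract}

\begin{center} INTRODUCTION \end{center}

Let $A$ be an algebra over a commutative ring $k$. A $k$-derivation of
$A$ is called $m$-integrable when it is the component $D_1$ of a
Hasse-Schmidt derivation $(\Id,D_1,\ldots,D_m)$, a notion that goes
back to \cite{H-S}. These derivations form a descending chain
$$
\Der_k(A)=\IDer_k(A;1)\supseteq \IDer_k(A;2)\supseteq
\IDer_k(A;3)\supseteq\cdots,
$$
and a leap is an index $n$ with $\IDer_k(A;n-1)\neq\IDer_k(A;n)$.

Tirado Hern\'andez proved that, in characteristic $p$, every leap is a
power of $p$ \cite[Theorem 4.1]{Ti1}. Her proof uses a polynomial
presentation of $A$, Hasse-Schmidt derivations in two variables, and a
nested induction that integrates the first non-zero component of a
Hasse-Schmidt derivation. The theorem is one of the inputs in recent
work on the finiteness of leaps \cite{Mi}. It also has older
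antecedents. Gerstenhaber \cite{Ge} showed that the obstruction to
prolonging a truncated automorphism is additive and that, over
$\mathbb Z_{(p)}$-algebras, the obstruction order of a derivation is a
power of $p$ when it is finite. Newman \cite{Ne} obtained a parallel
result for sequences of divided powers in cocommutative Hopf algebras.
(For these two papers we rely on the account in \cite[\S 2]{BR} and on
the published abstract, respectively.)

Our purpose is to prove the theorem in full by three elementary
observations. The starting point is \cite[Theorem 2.12]{Ti1}, where a
leap at $n$ is excluded by composing copies of an integral rescaled by
elements $a_j\in\F_p$ such that
$$
\sum_j a_j=1,\qquad \sum_j a_j^n=0.
$$
There is no solution in $\F_p$ when $p-1$ divides $n-1$, so that
argument misses infinitely many $n$, and all of them if $p=2$. We
observe that, unless $n$ is a power of $p$, there is a solution in
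every large enough finite field of characteristic $p$. The degree of
this field can be taken prime to $p$, and then an averaging brings the
resulting integral back to $A$. All $n$ are treated at once, with no
induction on $n$, no presentation of $A$, no second variable and no
cohomology. The references serve only as credit: none of their results
is assumed.

Section 1 fixes the notation. Section 2 shows that a solution of the
two equations excludes a leap at $n$, and solves them in finite fields.
Section 3 contains the averaging, and section 4 the proof of the
theorem.

\begin{center}
Rings and algebras are commutative, and $p$ denotes a prime number.
\end{center}

\section{Hasse-Schmidt derivations}

We collect here the standard facts that we need (see
\cite[\S 27]{Ma}). Let $k$ be a ring, $A$ a $k$-algebra and $m\geq 1$
an integer.

\begin{Def}
$\HS_k(A;m)$ is the set of sequences $D=(D_0=\Id,D_1,\ldots,D_m)$ of
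$k$-linear maps $A\to A$ satisfying the Leibniz identities
$$
D_i(xy)=\sum_{h=0}^{i}D_h(x)D_{i-h}(y)\qquad (x,y\in A,\ 0\le i\le m).
$$
Its elements are the \emph{Hasse-Schmidt derivations of length $m$}.
We call such a $D$ an \emph{$m$-integral} of the derivation $D_1$, and
we write $\IDer_k(A;m)$ for the set of derivations having an
$m$-integral.
\end{Def}

Put $A[|\mu|]_m=A[\mu]/\langle\mu^{m+1}\rangle$. The formula
$\varphi(x)=\sum_i D_i(x)\mu^i$, for $x\in A$, identifies arbitrary
sequences $(\Id,D_1,\ldots,D_m)$ of $k$-linear maps with the
$k[\mu]$-linear endomorphisms $\varphi$ of $A[|\mu|]_m$ that are the
identity modulo $\mu$. The Leibniz identities say exactly that
$\varphi$ is multiplicative. Composition of endomorphisms corresponds
to
\begin{equation}\label{comp}
(D\circ E)_i=\sum_{h=0}^{i}D_h\circ E_{i-h},
\qquad\text{so that}\qquad (D\circ E)_1=D_1+E_1 .
\end{equation}
In particular, $\HS_k(A;m)$ is closed under composition. It is also
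closed under conjugation of all the components by a $k$-algebra
automorphism of $A$.

\section{A criterion for the absence of a leap}

The first result is the rescaling argument of
\cite[Theorem 2.12]{Ti1}, with arbitrary coefficients. The computation
in its proof is Gerstenhaber's additivity of obstructions, written for
cochains (see also \cite[\S 2]{Mi}).

\begin{prop}\label{criterion}
Let $B$ be a $k$-algebra and $n>1$. Suppose that there are
$a_1,\ldots,a_r\in B$ with $\sum_j a_j=1$ and $\sum_j a_j^n=0$. Then
every $\delta\in\IDer_k(B;n-1)$ belongs to $\IDer_k(B;n)$.
\end{prop}

\begin{proof}
Take an $(n-1)$-integral $D$ of $\delta$ and put
$\omega(x,y)=\sum_{i=1}^{n-1}D_i(x)D_{n-i}(y)$. We say that a
$k[\mu]$-linear endomorphism $\varphi$ of $B[|\mu|]_n$, equal to the
identity modulo $\mu$, has \emph{defect} $b\in B$ if
\begin{equation}\label{defect}
\varphi(u)\varphi(v)=\varphi(uv)+b\,\omega(u_0,v_0)\mu^n
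\qquad\text{for all } u,v\in B[|\mu|]_n,
\end{equation}
where $u_0,v_0$ are the constant terms of $u,v$. Since $\mu^{n+1}=0$,
both sides are $k[\mu]$-bilinear, so it suffices to check
(\ref{defect}) for $u,v\in B$. Comparing coefficients, the Leibniz
identities for $D$ show that the endomorphism $\varphi_a$ given by
$$
(\Id,\ aD_1,\ a^2D_2,\ \ldots,\ a^{n-1}D_{n-1},\ 0),\qquad a\in B,
$$
has defect $a^n$.

Defects add under composition. Indeed, let $\varphi$ and $\psi$ have
defects $b$ and $c$. As $\psi$ preserves constant terms and $\varphi$
fixes $B\mu^n$ pointwise,
$$
\varphi(\psi(u))\,\varphi(\psi(v))
=\varphi\bigl(\psi(u)\psi(v)\bigr)+b\,\omega(u_0,v_0)\mu^n
=\varphi(\psi(uv))+(b+c)\,\omega(u_0,v_0)\mu^n .
$$
Thus $\varphi_{a_1}\circ\cdots\circ\varphi_{a_r}$ has defect
$\sum_j a_j^n=0$, so it is multiplicative and defines an element of
$\HS_k(B;n)$. By (\ref{comp}), its first component is
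$\sum_j a_jD_1=\delta$.
\end{proof}

The next lemma is the only place where we use that $n$ is not a power
of $p$.

\begin{lem}\label{field}
Let $n>1$ be an integer that is not a power of $p$, and let $F$ be a
finite field of characteristic $p$ with $q\geq n$ elements. Then there
are $a_1,\ldots,a_r\in F$ with $\sum_j a_j=1$ and $\sum_j a_j^n=0$.
\end{lem}

\begin{proof}
Write $n=p^sm$ with $m>1$ prime to $p$. The coefficient of $X^{p^s}$ in
$$
f(X)=(X+1)^n-X^n-1=(X^{p^s}+1)^m-X^n-1\in F[X]
$$
is $m\neq0$. Since $f\neq0$ and $\deg f<q$, there is $b\in F$ with
$c:=f(b)\neq 0$.

Let $S\subseteq F\times F$ be the set of finite sums of pairs $(a,a^n)$
with $a\in F$. It is closed under sums and products, and also under
negatives because $-z=(p-1)z$. Hence $S$ contains
$$
(b+1,(b+1)^n)-(b,b^n)-(1,1)=(0,c),
$$
and therefore also $(1,1)-(0,c)^{q-1}=(1,0)$. This is the assertion.
\end{proof}

\begin{ej}
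For $p=2$ and $n=6$, the case treated separately in
\cite[Proposition 2.3]{Ti1}, one can take the three roots of
$X^3+X^2+1$ in $\F_8$. Their sum is $1$, and
$\sum_j a_j^6=\sum_j a_j^{-1}=0$.
\end{ej}

\section{Integrals that commute with an automorphism}

We now make an integral invariant by repeatedly replacing it with the
product of its conjugates. This is a form of the familiar averaging
principle for coprime group actions (compare \cite{Gl}). It gives the
small amount of descent that we need. Separable base change for
finitely generated algebras is studied in \cite{Ti2}.

\begin{lem}\label{average}
Let $B$ be a $k$-algebra and $\sigma$ a $k$-algebra automorphism of $B$
with $\sigma^d=\Id$, where the integer $d\geq1$ equals $1$ in $k$. If
$\delta\in\IDer_k(B;n)$ commutes with $\sigma$, then $\delta$ has an
$n$-integral all of whose components commute with $\sigma$.
\end{lem}

\begin{proof}
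We show by induction on $m=1,\ldots,n$ that $\delta$ has an
$n$-integral $E$ such that $E_1,\ldots,E_m$ commute with $\sigma$. For
$m=1$, any $n$-integral will do. Given such an $E$ for some $m<n$, put
$$
E^{(j)}=(\sigma^jE_i\sigma^{-j})_{0\le i\le n},\qquad
E'=E^{(0)}\circ E^{(1)}\circ\cdots\circ E^{(d-1)}\in\HS_k(B;n).
$$
We have $E^{(j)}_h=E_h$ for $h\le m$. So, for $1\le i\le m+1$, formula
(\ref{comp}) gives
$$
E'_i=\sum_{j=0}^{d-1}\sigma^jE_i\sigma^{-j}+P_i,
$$
where $P_i$ is a sum of composites of the maps $E_h$ with $h<i$. The
first term commutes with $\sigma$ because $\sigma^d=\Id$, and $P_i$
does so by the choice of $E$. Finally, $E'_1=d\delta=\delta$. Thus $E'$
has the required property for $m+1$.
\end{proof}

\section{Leaps and powers of $p$}

\begin{teo}[{\cite[Theorem 4.1]{Ti1}}]\label{main}
If $k$ is a ring of characteristic $p$, $A$ is any $k$-algebra and
$n>1$ is not a power of $p$, then
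$$
\IDer_k(A;n-1)=\IDer_k(A;n).
$$
\end{teo}

\begin{proof}
The inclusion $\supseteq$ follows by truncation. For the other one, let
$d=pn+1$ and let $F$ be the field with $p^d$ elements. Consider the
$k$-algebra $B=F\otimes_{\F_p}A$ and its automorphism
$\sigma(a\otimes x)=a^p\otimes x$, which satisfies $\sigma^d=\Id$. An
$\F_p$-basis of $A$ is an $F$-basis of $B$, and $\sigma$ raises the
coordinates in this basis to the power $p$. So the fixed ring of
$\sigma$ is $1\otimes A$, which we identify with $A$.

Let $\delta\in\IDer_k(A;n-1)$ have the $(n-1)$-integral $D$. The
derivation $\delta_B=\Id_F\otimes\delta$ of $B$ commutes with $\sigma$
and has the $(n-1)$-integral $(\Id_F\otimes D_i)_i$. By Lemma
\ref{field} and Proposition \ref{criterion}, $\delta_B$ has an
$n$-integral. By Lemma \ref{average}, it has one whose components
commute with $\sigma$. These components preserve the fixed ring $A$,
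and their restrictions to $A$ form an $n$-integral of $\delta$.
\end{proof}

\begin{nota}
The proof also gives the logarithmic form of the theorem. Suppose that
every $D_i$ preserves an ideal $I\subseteq A$. The components
constructed above are sums of composites of the maps
$\Id_F\otimes D_i$, powers of $\sigma$ and multiplications by elements
of $F$, so they preserve $F\otimes I$. Their restrictions to $A$
therefore preserve $(F\otimes I)\cap A=I$.
\end{nota}

\end{document}
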